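\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dss}{\delta_{\mathrm{ss}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Supersingular genera in short intervals]{Genera of supersingular curves in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

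\begin{document}

\begin{abstract}
We show that, for every odd prime $p$ and every large enough $x$, there is a smooth supersingular curve over $\F_p$ whose genus lies between $x$ and $x+(\log x)^{14\log\log\log x}$.

The curves are cyclic coverings of the projective line branched at three points, for which two of the three Gauss sums in each eigenvalue of Frobenius cancel. This cancellation depends on a condition on multiplicative orders. We construct a small integer $Q$ such that the condition can be met for every genus $Qn$ in a very long range, with $n$ prime to $p$, whatever the factorization of $n$.

We also obtain an unconditional and quantitative form of a theorem of Schmidt on the density of the characteristics in which a given genus is supersingular.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. Throughout, curves are smooth, projective and geometrically connected. A curve over a finite field of characteristic $p$ is \emph{supersingular} when all the slopes of its Newton polygon equal $1/2$. The main open question about these curves is whether they exist in every genus and every characteristic; see \cite[Section 13]{geer} and \cite[Section 2]{prie}.

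For $p=2$, van der Geer and van der Vlugt \cite{gevl} proved that they do. In odd characteristic, existence is known for all $p$ up to genus $5$; see \cite{khs} for genus $4$ and \cite{bopr,five} for genus $5$. From genus $9$ on, the codimension of the supersingular locus in the moduli space of principally polarized abelian varieties exceeds the dimension of the Torelli locus, so that each example is an unlikely intersection.

In this paper we fix an odd prime $p$ and let the genus grow. We ask how far an arbitrary integer can be from the genus of a supersingular curve. Our main result is the following.

\begin{theorem}
\label{main}
Let $p$ be an odd prime. For all $x\geq x_0(p)$, there is a supersingular curve over $\F_p$ whose genus $g$ satisfies
\[
x\leq g\leq x+(\log x)^{14\log\log\log x}.
\]
\end{theorem}

In particular, the gap following a supersingular genus $g$ is $O_{p,\varepsilon}(g^\varepsilon)$ for every $\varepsilon>0$. The theorem does not answer the existence question for every genus, which remains open. On the other hand, it has no exceptional intervals, and it needs neither a congruence condition on $p$ nor an unproved hypothesis.

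Let us compare it with earlier constructions. Fibre products of Artin--Schreier curves give the genera whose digits in base $p$ are $0$ and $(p-1)/2$ \cite{gevl}. By a result of Karemaker and Pries, they also give the genera $\delta p(p-1)^2/2$ where $\delta$ has digits $0$ and $1$ \cite[Corollary 2.6]{prie}. Both sets have gaps as large as a constant times the genus. Many more examples come from Fermat curves \cite{shka} and their quotients \cite{aoki}. The closest results to ours are those of Aoki \cite{aoki}, who found the supersingular quotients that we use, and of Schmidt \cite{schm}, who obtains the genera $n(\ell-1)/2$, with $\ell$ prime, under conditions on the orders of $p$ modulo $\ell$ and modulo $n$. Such conditions involve every prime factor of $n$, and these factors cannot be controlled in a very short interval. We know of no earlier bound of the form $g^{o(1)}$ for the gaps, in any odd characteristic.

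Our method also applies when the characteristic varies. Let $\dss(g)$ be the density of the primes $p$ for which some abelian covering of the projective line of genus $g$, of degree prime to $p$ and branched at three points, is supersingular. Schmidt \cite{schm} shows that $\limsup\dss(g)>0.9999$, and that $\limsup\dss(g)=1$ if Dickson's conjecture holds. In Corollary \ref{density} we remove this hypothesis and give a rate of convergence.

Both statements come from Theorem \ref{main2}. Its first part says that for each large integer $t$ there is a positive integer $Q\leq t^{9t}$ such that \emph{every} multiple
\[
g=Qn\leq \exp(2^t/t^6),\qquad p\nmid n,
\]
is the genus of a supersingular curve over $\F_p$.

Let us deduce Theorem \ref{main} from it. We take $t=\lceil \frac32\log\log x\rceil$. Since $\frac32\log 2>1.03$, we have $2^t\geq(\log x)^{1.03}$. Thus, for large $x$,
\[
\exp(2^t/t^6)\geq 2x\qquad\text{and}\qquad 2Q\leq 2t^{9t}\leq(\log x)^{14\log\log\log x}\leq x.
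\]
One of the two smallest integers $n\geq x/Q$ is prime to $p$. It satisfies $x\leq Qn\leq x+2Q\leq 2x$, and $g=Qn$ is the required genus.

We finish with an outline of the proof. In Section \ref{sec1} we express the $L$-functions of our coverings in terms of Gauss sums. This gives a supersingular curve of genus $u(m-1)/2$ when $m$ is odd, $-1$ is a power of $p$ modulo $m$, and some power of $p$ is $1$ modulo $u$ without being $1$ modulo any prime factor of $m$. Since we know nothing about $u$, we prepare many candidates for $m$, all with $m-1$ dividing the same small integer $2Q$. This is done in Section \ref{sec2}. We use the pigeonhole argument of Prachar \cite{prac}, in the form developed for primality testing \cite{apr} and for Carmichael numbers \cite{agp}. That argument usually produces prime values of $m$, which would be useless here (Remark \ref{composite}). We apply it to products of three primes, and we arrange that the orders of $p$ attached to different candidates have different large prime factors. In Section \ref{sec3} we conclude: $\varphi(2g)$ has too few prime factors to rule out all the candidates.

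\section{Cancellation of Gauss sums for some cyclic coverings}
\label{sec1}

In this section $p$ is any prime. We fix an odd integer $m\geq 3$ and an integer $u\geq1$, both prime to $p$, and a power $w=p^M$, $M\geq 1$, such that
\begin{equation}
\label{hyp}
w\equiv 1 \bmod u,\qquad \gcd(w-1,m)=1.
\end{equation}
We set $N:=um$, so that $\gcd(N,w-1)=u$. We denote by $C$ the curve over $\F_p$ with affine equation
\[
y^N=x(1-x)^{w-1}.
\]
It is a cyclic covering of the projective line with inertia type $(1,w-1,-w)$. The supersingularity criterion below goes back to Aoki \cite{aoki}. We include a short proof of the exact form that we need.

\subsection{The genus}

The covering is tame, and it is unramified outside $0,1,\infty$. It is totally ramified above $0$ and $\infty$, since $1$ and $w$ are prime to $N$. In particular $C$ is geometrically connected. There are $\gcd(N,w-1)=u$ geometric points above $1$. The Riemann--Hurwitz formula reads
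\[
2g(C)-2=-2N+2(N-1)+(N-u),
\]
and we get
\begin{equation}
\label{genus}
2g(C)=u(m-1).
\end{equation}

The function $v=y^m(1-x)^{-(w-1)/u}$ satisfies $v^u=x$, and it identifies the points above $1$ with the $u$-th roots of unity. These points are therefore rational over $\F_q$ when $q\equiv1\bmod N$.

\subsection{The $L$-function}

Let $q\equiv 1\bmod N$ be a power of $p$. For characters $\alpha,\beta$ of $\F_q^\times$, we consider the Gauss and Jacobi sums
\[
G(\alpha):=\sum_{x\neq0}\alpha(x)e^{2\pi i\Tr_{\F_q/\F_p}(x)/p},\qquad J(\alpha,\beta):=\sum_{x\neq0,1}\alpha(x)\beta(1-x).
\]
We use the following classical identities \cite[Chapters 8, 10 and 11]{irro}, in which the characters inside the Gauss sums are assumed to be nontrivial:
\begin{equation}
\label{gauss}
J(\alpha,\beta)=\frac{G(\alpha)G(\beta)}{G(\alpha\beta)},\qquad G(\alpha^p)=G(\alpha),\qquad G(\alpha)G(\alpha^{-1})=\alpha(-1)q.
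\end{equation}
We also use the theorem of Davenport and Hasse \cite{daha}: the Gauss sum over $\F_{q^s}$ of the composite of $\alpha$ with the norm equals $-(-G(\alpha))^s$.

\begin{lemma}
\label{lfunction}
The numerator of the zeta function of $C$ over $\F_q$ is
\[
L(C;T)=\prod_{\eta^m=1,\ \eta\neq1}(1+G(\eta)T)^u.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\F_q^\times$ of order $N$. Counting separately the $u+2$ points above $0,1,\infty$, we have
\[
\#C(\F_q)=u+2+\sum_{k=0}^{N-1}J(\chi^k,\chi^{k(w-1)}).
\]
The character $\chi^{w-1}$ has order $m$. Thus $\chi^{k(w-1)}$ runs $u$ times through the characters of order dividing $m$, and it is trivial exactly when $m$ divides $k$.

The term $k=0$ equals $q-2$, and each of the $u-1$ other terms with $m\mid k$ equals $-1$. When $m\nmid k$, the characters $\chi^k$, $\chi^{k(w-1)}$ and $\chi^{kw}$ are nontrivial. Since $w$ is a power of $p$, we have $G(\chi^{kw})=G(\chi^k)$, and so
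\[
J(\chi^k,\chi^{k(w-1)})=\frac{G(\chi^k)G(\chi^{k(w-1)})}{G(\chi^{kw})}=G(\chi^{k(w-1)}).
\]
This gives $\#C(\F_q)=q+1+u\sum_\eta G(\eta)$, with $\eta$ as in the statement. The same computation over $\F_{q^s}$, together with the theorem of Davenport and Hasse, gives
\[
\#C(\F_{q^s})=q^s+1-u\sum_\eta(-G(\eta))^s
\]
for all $s\geq1$. This is equivalent to the lemma.
\end{proof}

\begin{proposition}
\label{criterion}
Assume \eqref{hyp}. Assume also that $m$ is a product of distinct primes $\ell\equiv3\bmod 4$, and that $p$ is a quadratic nonresidue modulo each of them. Then $C$ is a supersingular curve of genus $u(m-1)/2$ over $\F_p$.
\end{proposition}

\begin{proof}
For each $\ell\mid m$, the integer $(\ell-1)/2$ is odd, and $p^{(\ell-1)/2}\equiv-1\bmod\ell$. If $j$ is the product of these odd integers, then $p^j\equiv-1\bmod m$.

Let $\eta\neq1$ satisfy $\eta^m=1$. We have $\eta^{-1}=\eta^{p^j}$, and $\eta(-1)=1$ since $m$ is odd. From \eqref{gauss} we get $G(\eta)^2=G(\eta)G(\eta^{-1})=q$. By Lemma \ref{lfunction}, all the eigenvalues of Frobenius are $\pm\sqrt q$. The genus is given by \eqref{genus}.
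\end{proof}

For instance, the values $p=3$, $m=7$, $u=5$ and $w=3^4$ give a supersingular curve of genus $15$ over $\F_3$.

\begin{remark}
\label{composite}
We shall look for many integers $m$ with $m-1$ dividing $2Q$, such that for any $M$ in a long range one of them is prime to $p^M-1$. If $m\neq p$ is a prime and $m-1$ divides $2Q$, then $m$ divides $p^{2Q}-1$. The single exponent $M=2Q$ therefore rules out all prime candidates at once. This is why we need composite ones.
\end{remark}

\section{Families of moduli with independent orders}
\label{sec2}

This section is devoted to the construction of the candidates $m$. We fix an odd prime $p$, and we let the integer $t$ tend to infinity. All the implied constants, and the meaning of ``$t$ large'', may depend on $p$ but on nothing else. We write $\ord_\ell(p)$ for the order of $p$ modulo a prime $\ell\neq p$.

\subsection{Primes in progressions, and the parameters}

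Let $\pi(Y;d,b)$ denote the number of primes $\ell\leq Y$ with $\ell\equiv b\bmod d$. We need two known estimates, both for $\gcd(b,d)=1$.

The first is the Brun--Titchmarsh inequality \cite[Theorem 2]{mova}, which implies
\begin{equation}
\label{upper}
\pi(Y;d,b)\leq\frac{4Y}{\varphi(d)\log Y}\qquad\text{for } d\leq Y^{1/2}.
\end{equation}

The second is due to Alford, Granville and Pomerance; it is the case $B=2/5$ of \cite[(0.3) and Theorem 2.1]{agp}. There is an absolute constant $D$ with the following property. For every large $Y$, there is a set $\cE(Y)$ of at most $D$ integers, all greater than $\log Y$, such that
\begin{equation}
\label{lower}
\pi(Y;d,b)\geq\frac{\pi(Y)}{2\varphi(d)}
\end{equation}
whenever $d\leq Y^{2/5}$ and no element of $\cE(Y)$ divides $d$.

Let $L_0$ be the product of the first $t$ primes that do not divide $2p$. We set
\[
Y:=(4pL_0)^{5/2},\qquad z:=4^t.
\]
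From the prime number theorem, we have
\begin{equation}
\label{sizes}
\log L_0\sim t\log t,\qquad \log Y\sim\tfrac52\,t\log t,\qquad \log z=o(\log Y).
\end{equation}

For large $t$ we have $\log Y>4p$. Any element of $\cE(Y)$ that divides $4pL_0$ then has a prime factor in common with $L_0$. We remove from $L_0$ one such prime for each of these elements, and we call $L$ the resulting integer. It is squarefree and prime to $2p$, and it has at least $t-D$ prime factors. Moreover \eqref{lower} holds for the modulus $4pd$ whenever $d$ divides $L$.

\subsection{Good primes}

Choose an integer $a\equiv3\bmod4$ such that $-a$ is a quadratic nonresidue modulo $p$. Let $\cP$ be the set of primes $\ell\leq Y$ with $\ell\equiv a\bmod 4p$. For $\ell\in\cP$, quadratic reciprocity gives
\begin{equation}
\label{nonresidue}
\ell\equiv3\bmod 4,\qquad \left(\frac p\ell\right)=\left(\frac{-\ell}p\right)=-1.
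\end{equation}

\begin{definition}
A prime $\ell\in\cP$ is \emph{good} if $\ell>L_0$ and $\ord_\ell(p)$ has a prime factor greater than $z$. For each good prime we fix such a factor, and denote it by $\lambda(\ell)$.

We denote by $\cA$ the set of products of three distinct good primes.
\end{definition}

\begin{lemma}
\label{good}
All but $o(\pi(Y))$ of the primes in $\cP$ are good.
\end{lemma}

\begin{proof}
We first discard three sets of primes. There are at most $Y^{2/5}$ primes up to $L_0$. The primes with $\ord_\ell(p)\leq Y^{1/3}$ divide $\prod_{j\leq Y^{1/3}}(p^j-1)$, so that their number is $O(Y^{2/3})$. Finally, for a given prime $r\leq z$, there are at most $Y^{1/2}$ primes $\ell\leq Y$ such that $\ell-1$ is divisible by a power of $r$ exceeding $Y^{1/2}$. This last condition discards at most $zY^{1/2}$ primes in all. By \eqref{sizes}, the three sets have $o(\pi(Y))$ elements.

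Now define
\[
S(\ell):=\sum_{\substack{r\leq z,\ r^e\leq Y^{1/2}\\ r^e\mid \ell-1}}\log r,
\]
where $r$ is prime and $e\geq1$. Suppose that $\ell\in\cP$ has not been discarded, and is not good. Then $S(\ell)$ is the logarithm of the largest divisor of $\ell-1$ with no prime factor above $z$. This divisor is a multiple of $\ord_\ell(p)$, so that $S(\ell)\geq\frac13\log Y$.

On the other hand, \eqref{upper} and Mertens' estimate give
\[
\sum_{\ell\leq Y}S(\ell)\leq\frac{4Y}{\log Y}\sum_{r\leq z}\sum_{e\geq1}\frac{\log r}{\varphi(r^e)}\ll\pi(Y)\log z.
\]
The number of remaining primes that are not good is thus $O(\pi(Y)\log z/\log Y)$, and we conclude from \eqref{sizes}.
\end{proof}

\begin{lemma}
\label{products}
For $t$ large and any divisor $d$ of $L$, we have
\[
\#\{m\in\cA,\ m\equiv1\bmod d\}\gg\frac{Y^3}{d(\log Y)^3}.
\]
\end{lemma}

\begin{proof}
We apply \eqref{lower} with the modulus $4pd$: each invertible class modulo $d$ contains $\gg\pi(Y)/\varphi(d)$ elements of $\cP$. The case $d=1$ and Lemma \ref{good} show that there are $\gg\pi(Y)$ good primes. They are all prime to $d$, since they exceed $L_0$.

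Consider the triples $(\ell_1,\ell_2,\ell_3)\in\cP^3$ such that $\ell_1\ell_2\ell_3\equiv1\bmod d$. Choosing $\ell_1$ and $\ell_2$ good, and then $\ell_3$ in the required class, we see that there are $\gg\pi(Y)^3/\varphi(d)$ such triples.

When two coordinates are given, \eqref{upper} leaves $O(\pi(Y)/\varphi(d))$ choices for the third. By Lemma \ref{good}, the number of triples with a coordinate that is not good is therefore $o(\pi(Y)^3/\varphi(d))$, uniformly in $d$. In the same way, the number of triples with two equal coordinates is $O(\pi(Y)^2/\varphi(d))$.

There remain $\gg\pi(Y)^3/\varphi(d)$ triples of distinct good primes, and each element of $\cA$ comes from at most six of them.
\end{proof}

\subsection{Construction of the family}

We come to the main result of this section.

\begin{proposition}
\label{family}
For $t$ large, there exist a positive integer $Q\leq t^{9t}$ and a set $\cM\subset\cA$ such that
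\begin{itemize}
\item[(i)] $\#\cM\geq 2^t/t^5$;
\item[(ii)] for every $m\in\cM$, the quotient $2Q/(m-1)$ is an integer prime to $p$;
\item[(iii)] a prime greater than $z$ divides $\varphi(m)$ for at most one $m\in\cM$.
\end{itemize}
\end{proposition}

\begin{proof}
The integer $L$ has between $2^{t-D}$ and $2^t$ divisors, and they are covered by $O(\log Y)$ intervals $[\Delta,2\Delta)$ with $1\leq\Delta\leq L$. We choose $\Delta$ so that the set $\cD$ of divisors of $L$ in $[\Delta,2\Delta)$ satisfies
\[
\frac{2^t}{\log Y}\ll\#\cD\leq2^t.
\]
Set $K:=Y^3/\Delta$, and note that $K\geq Y^2$. For each integer $1\leq k\leq K$, let
\[
\cD_k:=\{d\in\cD,\ kd+1\in\cA\}.
\]
If $d\in\cD$, any element of $\cA$ congruent to $1$ modulo $d$ can be written $kd+1$ with $1\leq k\leq K$. We deduce from Lemma \ref{products} that
\begin{equation}
\label{first}
\sum_{k\leq K}\#\cD_k\gg\#\cD\,\frac{K}{(\log Y)^3}\gg\frac{2^tK}{(\log Y)^4}.
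\end{equation}

Let us call a \emph{conflict} for $k$ an ordered pair $(d,d')$ of distinct elements of $\cD_k$ such that some prime $\lambda>z$ divides both $\varphi(kd+1)$ and $\varphi(kd'+1)$. We denote by $c_k$ the number of conflicts for $k$, and we bound it on average.

The elements of $\cA$ are squarefree. Thus a conflict gives good primes $\ell,\ell'$ with
\[
\ell\mid kd+1,\qquad \ell'\mid kd'+1,\qquad \ell\equiv\ell'\equiv1\bmod\lambda.
\]
These primes are distinct. Indeed, if they were equal, $\ell$ would divide
\[
d'(kd+1)-d(kd'+1)=d'-d,
\]
whereas $0<|d'-d|<L_0<\ell$. Once $d,d',\ell,\ell'$ are given, the integer $k$ therefore lies in a single class modulo $\ell\ell'$. Since $\ell\ell'\leq Y^2\leq K$, it takes at most $2K/(\ell\ell')$ values. (The inequality $\ell\ell'\leq K$ is our reason for using three primes rather than two.) Moreover we have
\[
\sum_{\substack{\ell\leq Y\\ \ell\equiv1\bmod\lambda}}\frac1\ell\leq\sum_{1\leq j\leq Y}\frac1{j\lambda}\leq\frac{1+\log Y}\lambda.
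\]
Using $(\#\cD)^2\leq z$ and $\sum_{\lambda>z}\lambda^{-2}\leq1/z$, we obtain
\begin{equation}
\label{second}
\sum_{k\leq K}c_k\leq2K(\#\cD)^2(1+\log Y)^2\sum_{\lambda>z}\frac1{\lambda^2}\leq2K(1+\log Y)^2.
\end{equation}

Since $\log Y\ll t\log t$, the right hand side of \eqref{second} is negligible compared with that of \eqref{first}. Thus there is some $k\leq K$ with $\#\cD_k-c_k\gg2^t/(t\log t)^4$. For large $t$ we get
\[
\#\cD_k-c_k\geq 2^t/t^5.
\]
We fix this $k$, and we remove from $\cD_k$ the first element of each conflict. Let $\cM$ be the set of integers $kd+1$, where $d$ runs over the remaining elements. It satisfies (i) and (iii).

The elements of $\cA$ and the divisors of $L$ are odd, so that $k$ is even. We set $Q:=kL/2$. For $m=kd+1\in\cM$ we have $2Q/(m-1)=L/d$, which gives (ii). Finally, \eqref{sizes} shows that for large $t$
\[
Q\leq Y^3L_0=(4p)^{15/2}L_0^{17/2}\leq t^{9t}.\qedhere
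\]
\end{proof}

\section{Long progressions of supersingular genera}
\label{sec3}

We keep the odd prime $p$ and the large integer $t$ of the preceding section, and we fix $Q$ and $\cM$ as in Proposition \ref{family}. Given a multiple $g$ of $Q$, we select the elements of $\cM$ to which Proposition \ref{criterion} applies.

\subsection{Moduli adapted to a genus}

\begin{definition}
Let $g$ be a positive multiple of $Q$. An element $m\in\cM$ is \emph{adapted to $g$} if, for each of its three prime factors $\ell$, the prime $\lambda(\ell)$ does not divide $\varphi(2g)$.
\end{definition}

\begin{lemma}
\label{adapted}
The elements of $\cM$ are pairwise coprime. If $t$ is large and $g\leq\exp(2^t/t^6)$, at least $2^t/(2t^5)$ of them are adapted to $g$.
\end{lemma}

\begin{proof}
If $\ell$ divides $m\in\cM$, then $\lambda(\ell)$ is a prime greater than $z$ dividing $\varphi(m)$. The first assertion thus follows from Proposition \ref{family} (iii).

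By the same property, each prime factor of $\varphi(2g)$ prevents at most one element of $\cM$ from being adapted. The number of these factors is at most
\[
\frac{\log 2g}{\log2}\leq1+\frac{2^t}{t^6\log2}\leq\frac{2^t}{2t^5},
\]
and we conclude from Proposition \ref{family} (i).
\end{proof}

\begin{remark}
Any argument that uses only the size of the exponent $M$ leads to a bound of the same shape as in Theorem \ref{main}. Consider a set of integers $m>1$, prime to $p$ and with $m-1\mid 2Q$. Suppose that for every $M\leq x$, one of them is prime to $p^M-1$. They all divide $p^M-1$ for $M=\prod_m\varphi(m)$. Hence $x<(2Q)^{\tau(2Q)}$, where $\tau$ is the divisor function. The classical bound $\log\tau(n)\ll\log n/\log\log n$ then forces $\log Q\gg\log\log x\,\log\log\log x$.
\end{remark}

\subsection{The supersingular genera}

We can now prove the result announced in the introduction.

\begin{theorem}
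\label{main2}
Let $p$ be an odd prime. For every integer $t\geq t_0(p)$, there is a positive integer $Q\leq t^{9t}$ such that the following holds for all $n\geq1$ with $g:=Qn\leq\exp(2^t/t^6)$.
\begin{itemize}
\item[(i)] If $p\nmid n$, there is a supersingular curve of genus $g$ over $\F_p$. It is geometrically a tame cyclic covering of the projective line, branched at three points.
\item[(ii)] We have $\dss(g)\geq1-\exp(-2^t/t^6)$.
\end{itemize}
\end{theorem}

\begin{proof}
Set $M:=\varphi(2g)$. For $m\in\cM$, we write
\[
u_m:=\frac{2g}{m-1}=n\,\frac{2Q}{m-1}.
\]
By Proposition \ref{family} (ii), this is an integer. It divides $2g$, so that $\varphi(u_m)$ divides $M$.

We prove (i). By Lemma \ref{adapted}, we can choose $m$ adapted to $g$. The integer $u_m$ is prime to $p$, again by Proposition \ref{family} (ii), and therefore $p^M\equiv1\bmod u_m$. Let $\ell$ be a prime factor of $m$. The prime $\lambda(\ell)$ divides $\ord_\ell(p)$ and does not divide $M$, so that $p^M\not\equiv1\bmod\ell$. Thus \eqref{hyp} holds for $u=u_m$ and $w=p^M$. In view of \eqref{nonresidue}, Proposition \ref{criterion} gives a supersingular curve over $\F_p$ of genus $u_m(m-1)/2=g$.

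We turn to (ii). Let $p'$ be a prime dividing neither $2g$ nor any element of $\cM$, and let $m$ be adapted to $g$. Suppose that
\begin{equation}
\label{event}
2\lambda(\ell)\ \text{ divides }\ \ord_\ell(p')\quad\text{for each prime }\ell\mid m.
\end{equation}
As above, \eqref{hyp} holds for $u=u_m$ and $w=(p')^M$. Since $\ell\equiv3\bmod4$, an element of even order modulo $\ell$ is a nonresidue. Proposition \ref{criterion} then gives a supersingular covering of genus $g$ in characteristic $p'$.

In the cyclic group $\F_\ell^\times$, the proportion of elements whose order is divisible by $2\lambda(\ell)$ is at least $\frac12(1-1/\lambda(\ell))\geq\frac13$. Hence \eqref{event} holds for a proportion at least $1/27$ of the invertible classes modulo $m$. The adapted moduli are pairwise coprime, and there are at least $2^t/(2t^5)$ of them. By the Chinese remainder theorem and the prime number theorem for arithmetic progressions, the primes $p'$ for which \eqref{event} fails for every adapted $m$ have density at most
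\[
\left(\frac{26}{27}\right)^{2^t/(2t^5)}\leq\exp\left(-\frac{2^t}{54t^5}\right).
\]
This is at most $\exp(-2^t/t^6)$ when $t\geq54$.
\end{proof}

\begin{corollary}
\label{density}
There are infinitely many $g$ such that
\[
\dss(g)\geq1-\exp\left(-g^{1/(14\log\log g)}\right).
\]
In particular, $\limsup_{g\to\infty}\dss(g)=1$.
\end{corollary}

\begin{proof}
We apply Theorem \ref{main2} with $p=3$, and we choose a multiple $g$ of $Q$ in $[t^{9t},2t^{9t}]$. For large $t$, it is at most $\exp(2^t/t^6)$. We have $t\sim\log g/(9\log\log g)$, so that
\[
2^t/t^6=g^{(\log2+o(1))/(9\log\log g)}.
\]
Since $(\log 2)/9>1/14$, the result follows from part (ii).
\end{proof}

\end{document}
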